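\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\spn}{\operatorname{span}}

\title{The Optimal Exponent of Domination-Type Problems\\ Parameterized by Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a rank-decomposition of width \(w\), the algorithm of Bui-Xuan, Telle, and Vatshelle (\emph{Theor. Comput. Sci.}, 2013) solves a finite/cofinite \((\sigma,\rho)\)-set problem with threshold \(d\) in time \(2^{3dw^2}n^{O(1)}\). Liu and Meng (2026) gave conditional lower bounds showing that the exponent is quadratic, but its value remained unknown. We give an algorithm with running time \(2^{2w^2+O(w\log w)}n^{O(1)}\) for every finite/cofinite pair, so the threshold does not affect the leading term. We then prove that the exponent \(2w^2\) is optimal whenever \(\sigma\) and \(\rho\) are cofinite, \(0\notin\rho\), and \(\rho\) omits some positive integer. This covers \(j\)-domination, total \(j\)-domination, and \(j\)-tuple domination for every \(j\ge2\). When a vertex order is supplied, we also find the optimal exponent for finite \(\sigma\) and the same sets \(\rho\) (it is \(w^2\)), for Dominating Set and Total Dominating Set (\(w^2/2\)), and for Independent Dominating Set (\(w^2/3\)). The lower bounds assume only that satisfiability of arbitrary Boolean formulas has no \((2-\varepsilon)^N\)-time algorithm. The algorithm evaluates each node of the decomposition in time close to the size of one table. The lower bound stores an entire basis on each side of a cut and reads both bases through the same \(w\) dimensions.
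\end{abstract}

\section{Introduction}

The study of a problem on graph decompositions usually has two stages. The first finds the order of growth of the exponent. The second finds the exponent itself, by an algorithm and a reduction that agree on how much information crosses a cut. For domination-type problems, the second stage has been carried out in great generality for treewidth. For rank-width, it has been open.

This paper carries it out for a large family of such problems. We show that a cut of rank \(w\) carries \((2+o(1))w^2\) usable bits, however high the local rule counts, and that branching in the decomposition adds nothing to the leading term.

\subsection{Domination and the \texorpdfstring{\((\sigma,\rho)\)}{(sigma,rho)} framework}

Let \(\sigma,\rho\) be nonempty sets of nonnegative integers. Following Telle~\cite{telle}, we call \(S\subseteq V(G)\) a \emph{\((\sigma,\rho)\)-set} if \(|N(v)\cap S|\) lies in \(\sigma\) for all \(v\in S\) and in \(\rho\) for all \(v\notin S\). With \(\rho=\N_{\ge1}\), the choices \(\sigma=\N_{\ge0},\N_{\ge1},\{0\}\) give dominating, total dominating, and independent dominating sets. With \(\rho=\N_{\ge j}\), the choices \(\sigma=\N_{\ge0},\N_{\ge j},\N_{\ge j-1}\) give \(j\)-dominating, total \(j\)-dominating, and \(j\)-tuple dominating sets. If both sets are finite or cofinite, their \emph{threshold} is the least \(d\ge1\) such that each of them contains either all integers \(\ge d\) or none.

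Under the Strong Exponential Time Hypothesis (SETH), the optimal base for Dominating Set is \(3\) for treewidth~\cite{vbr,lms} and \(4\) for clique-width~\cite{blrv,klp}. Under its counting version, Focke et al.~\cite{focke} found the optimal base for counting \((\sigma,\rho)\)-sets on graphs of bounded treewidth, for all nontrivial finite/cofinite pairs. That base grows with the threshold.

\subsection{Rank-width and domination algorithms}

Rank-width~\cite{os} measures a cut by the rank of its adjacency matrix over \(\F\). Bui-Xuan, Telle, and Vatshelle~\cite{btv13} sort the subsets of one side of a rank-\(w\) cut into at most \(2^{dw^2}\) classes and enumerate triples of classes at each node. This takes \(2^{3dw^2}n^{O(1)}\) time. For Dominating Set they obtain \(2^{3w^2/4+O(w)}n^{O(1)}\)~\cite{btv10}.

Bergougnoux, Korhonen, and Nederlof~\cite{bkn} excluded \(2^{o(w^2)}n^{O(1)}\) time under the Exponential Time Hypothesis (ETH) for Independent Set, Weighted Dominating Set, and two further problems. Their construction for Independent Set fits \(k^2\) variables into a vertex order of width \(2k+4\). It therefore implicitly gives the optimal exponent \(w^2/4\) for that problem on vertex orders. Liu and Meng~\cite{lm} extended the quadratic lower bound to unweighted Dominating Set and to many pairs with cofinite \(\rho\). For counting dominating sets they derived the explicit exponents \(w^2/9\) on rank-decompositions and \(w^2/16\) on vertex orders from counting SETH. Perles and Weinstein~\cite{pw} recently gave fast transforms on subspace lattices and matching bounds of the form \(n^{2^{(1/4+o(1))w^2}}\) for Chromatic Number. We know of no problem for which the optimal constant \(c\) in \(2^{cw^2}n^{O(1)}\) had been determined on rank-decompositions.

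The choice of hypothesis now needs care. Two preprints of October 2026 report subexponential algorithms for 3-SAT, which would refute ETH and the bounded-clause-width form of SETH; see Molter~\cite{molter}. He recovers the quadratic bounds for Independent Set and Dominating Set, with effective little-\(o\), from \(\mathrm{FPT}\ne\mathrm W[1]\). The form of SETH with unrestricted clause width is not known to be affected~\cite{after}. We use a still weaker assumption, \emph{Formula-SETH}, in which the input is an arbitrary Boolean formula.

\subsection{Our results}

\begin{theorem}[Main theorem, informal]\label{thm:main}
Let \(\sigma,\rho\) be fixed finite or cofinite sets, and let \(w\) be the width of a supplied rank-decomposition.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The \((\sigma,\rho)\)-sets of each size can be counted in time \(2^{2w^2+O(w\log w)}n^{O(1)}\).
\item Suppose that \(\sigma\) and \(\rho\) are cofinite, \(0\notin\rho\), and \(\rho\ne\N_{\ge1}\). Under Formula-SETH, for no \(\varepsilon>0\) can the minimum size of a \((\sigma,\rho)\)-set be found in time \(2^{(2-\varepsilon)w^2}n^{O(1)}\).
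\end{enumerate}
When a vertex order of width \(w\) is supplied, the upper and lower bounds match in all four rows of Table~\ref{tab:results}.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
&Lower bound&\multicolumn{2}{c}{Upper bound}\\
Problem&(both settings)&vertex order&rank-decomposition\\
\midrule
\(\sigma\) cofinite, \(\rho\ne\N_{\ge1}\)&\(2\)&\(2\)&\(2\)\\
\(\sigma\) finite, \(\rho\ne\N_{\ge1}\)&\(1\)&\(1\)&\(2\)\\
Dominating Set, Total Dominating Set&\(1/2\)&\(1/2\)&\(2/3\)\\
Independent Dominating Set&\(1/3\)&\(1/3\)&\(2/3\)\\
\bottomrule
\end{tabular}
\caption{The constant \(c\) in the running time \(2^{(c+o(1))w^2}n^{O(1)}\). In all rows, \(\rho\) is cofinite and \(0\notin\rho\). The lower bounds assume Formula-SETH.}
\label{tab:results}
\end{table}

\paragraph{The algorithm (Section~\ref{sec:algorithm}).}
The leading constant falls from \(3d\) to \(2\). For threshold one, which includes Dominating Set, the same algorithm lowers it from \(3/4\) to \(2/3\).

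\paragraph{Vertex orders (Section~\ref{sec:orders}).}
On a vertex order, smaller tables suffice when \(\sigma\) is finite or \(d=1\). The bound \(1/2\) is a direct consequence of the known dynamic program; the new fact is that it is optimal.

\paragraph{Lower bounds (Section~\ref{sec:lower}).}
One construction gives all four lower bounds, for the decision problem on unweighted graphs. It applies to every nonempty \(\sigma\) and every cofinite \(\rho\) with \(0\notin\rho\). If \(0\in\rho\), minimization is trivial. Hence the exponent on rank-decompositions is now determined throughout the cofinite--cofinite minimization regime, except when \(\rho=\N_{\ge1}\). For Dominating Set itself, our bounds meet on vertex orders but not on rank-decompositions.

\subsection{Proof ideas and organization}

The neighborhoods across a cut span a binary code of dimension at most \(w\). A partial solution acts on the other side only through the codewords that it meets fewer than \(d\) times. A basis of these \emph{light} codewords takes \(w^2\) bits to write down. The remaining data form a sparse matrix, which takes \(O(w\log w)\) bits. Tables indexed by the two sides of a cut therefore have about \(2^{2w^2}\) entries.

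The main difficulty is a node at which three sides meet, since there are about \(2^{3w^2}\) triples of states. We enumerate the two sides that are joined by the largest rank, and we remove the third by M\"obius inversion, in the spirit of~\cite{bhkk,vbr}. The inversion is confined to codewords that the first two sides leave light. A state with much information leaves few codewords light, and Lemma~\ref{lem:count} shows that the two costs balance.

For the lower bound, we select the rows of an invertible matrix. Its inverse can be read through the codewords of weight one, which stores almost \(w^2\) bits in \(w\) dimensions. We place one such register at each end of the vertex order and read both from the middle. The two registers share the same \(w\) dimensions, because the unwanted edges this creates are harmless. Fixing a set of vertices at the start of the order and consulting it repeatedly is an idea of~\cite{bkn}. Our guards, reservoir, and span register adapt gadgets of~\cite{bkn,lm}.

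Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:algorithm} and~\ref{sec:orders} prove the upper bounds, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and problems}

Graphs are finite and simple, \(n=|V(G)|\), \(\overline A=V(G)\setminus A\), and \([k]=\{1,\dots,k\}\). We identify subsets of \(A\) with vectors in \(\F^A\), and write \(|y|\) for Hamming weight. The problem \emph{\((\sigma,\rho)\)-Set} asks whether a graph has a \((\sigma,\rho)\)-set of size at most a given integer. The pair \((\sigma,\rho)\) is fixed, and implied constants may depend on it.

We assume \(w\ge2\) and write \(x\lesssim y\) for \(x\le2^{O(w\log w)}y\). Running times stated in this notation also omit a factor \(n^{O(1)}\). An \(m\)-dimensional binary space has at most \(4\cdot2^{i(m-i)}\) subspaces of dimension \(i\). For \(m\le w\), it therefore has \(\lesssim2^{m^2/4}\) subspaces and \(\lesssim2^{m^2/3}\) nested pairs of subspaces. Echelon forms list them within the same bounds.

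\subsection{Cut-rank, rank-decompositions, and cut codes}

The \emph{cut-rank} of \(A\subseteq V(G)\) is the rank over \(\F\) of the adjacency matrix between \(A\) and \(\overline A\). A \emph{rank-decomposition} is a tree with leaf set \(V(G)\) whose internal nodes have degree three. Each edge of the tree splits \(V(G)\) into two \emph{sides}, and the \emph{width} is the largest cut-rank of a side. The width of a vertex order is the largest cut-rank of a prefix. An order of width \(w\) gives a caterpillar rank-decomposition of width at most \(w\).

The \emph{cut code} of \(A\) is
\[
 W_A:=\spn\{N(v)\cap A: v\notin A\}\subseteq\F^A .
\]
Both \(W_A\) and \(W_{\overline A}\) have dimension equal to the cut-rank of \(A\).

\subsection{Formula-SETH and the source problem}

\emph{Formula-SETH} asserts that there is no \(\varepsilon>0\) for which satisfiability of formulas over \(\{\wedge,\vee,\neg\}\) with \(N\) variables and size \(m\) can be decided in time \(2^{(1-\varepsilon)N}m^{O(1)}\). Hypotheses of this kind were introduced into fine-grained complexity by Abboud et al.~\cite{ahww}. Every CNF is a formula, so Formula-SETH follows from SETH for unrestricted clause width.

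A \emph{program} is a sequence of steps. Each step reads one variable and applies one of two permutations of \([5]\), according to the value read. The program \emph{accepts} an assignment if the resulting product maps \(1\) to \(2\).

\begin{lemma}[Spira~\cite{spira}, Barrington~\cite{barrington}]\label{lem:barrington}
A formula of size \(m\) can be converted in polynomial time into a program with \(m^{O(1)}\) steps that accepts exactly its satisfying assignments.
\end{lemma}

\section{The algorithm on rank-decompositions}\label{sec:algorithm}

We state the result first. We then define the states and the dynamic program, give a formula for a single node, and count its terms.

\begin{theorem}[Rank-decompositions]\label{thm:tree}
Let \(\sigma,\rho\) be finite or cofinite, with threshold \(d\). Given a rank-decomposition of width \(w\), the \((\sigma,\rho)\)-sets of each size can be counted in time \(2^{2w^2+O(w\log w)}n^{O(1)}\). If \(d=1\), the time is \(2^{2w^2/3+O(w\log w)}n^{O(1)}\).
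\end{theorem}

\subsection{States}

Let \(W\) be a binary space of dimension at most \(w\). A \emph{state} on \(W\) is a function
\[
 p(y)=\min\{d,|\psi(y)|\},
\]
where \(\psi\) is a linear map from \(W\) to some space \(\F^M\). We store a state as a table of at most \(2^w\) values. The \emph{state of a set} \(S\subseteq A\) is the state \(y\mapsto\min\{d,|y\cap S|\}\) on \(W_A\). It refines the \(d\)-neighbor class of \(S\) used in~\cite{btv13}.

A vector \(y\) is \emph{light} for \(p\) if \(p(y)<d\). Put
\[
 L(p):=\{y:p(y)<d\},\qquad R(p):=\spn L(p),\qquad K(p):=p^{-1}(0)=\ker\psi .
\]
The function \(p\) is constant on cosets of \(K(p)\).

For a subspace \(T\), let \(p[T]\) agree with \(p\) on \(T\) and equal \(d\) elsewhere. This is again a state: append to \(\psi\) exactly \(d\) copies of a linear map with kernel \(T\). Write \(z\preceq p\) if \(z=p[R(z)]\). This implies \(L(z)\subseteq L(p)\), and it follows that \(\preceq\) is a partial order. Also, \(p[T]\preceq p\) for every \(T\). For \(\Lambda\subseteq W\) with \(0\in\Lambda\), define
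\[
 \Q(\Lambda):=\{z: R(z)=\spn(L(z)\cap\Lambda)\},\qquad M(\Lambda):=|\Lambda|^{\dim\spn\Lambda}.
\]

\begin{lemma}[Sparse descriptions]\label{lem:sparse}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(y_1,\dots,y_r\in W\) be independent. The states \(z\) for which these vectors are light and span \(R(z)\) can be listed in time \(\lesssim1\).
\item Every state satisfies \(|L(p)|\le(w+1)^d|K(p)|\).
\item All pairs \(z'\preceq z\) in \(\Q(\Lambda)\) can be listed in time \(\lesssim M(\Lambda)\). In particular, all states on \(W\), and all comparable pairs of them, can be listed in time \(\lesssim2^{w^2}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a state is determined by \(\psi(y_1),\dots,\psi(y_r)\). Each of these has weight below \(d\), so after deleting unused coordinates they lie in \(\F^{dw}\). There are at most \((dw+1)^{dw}\) choices. Each choice extends to a linear map on \(W\), and so defines a state of the required kind.

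(ii) Choose at most \(w\) coordinates onto which the image of \(\psi\) projects injectively. A light vector has fewer than \(d\) ones on these coordinates, and this pattern determines its coset of \(K(p)\).

(iii) Choose a basis of \(R(z')\) from \(L(z')\cap\Lambda\), and extend it within \(L(z)\cap\Lambda\) to a basis of \(R(z)\). It thus suffices to enumerate the independent sequences in \(\Lambda\), apply (i) to each, and restrict each resulting state to the span of each prefix. For the last claim, take \(\Lambda=W\).
\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
Let \(g\) be a function from states to a ring such that \(g(p)\) depends only on \(p|_\Lambda\). Define \(\widetilde g\) on \(\Q(\Lambda)\) recursively by
\[
 \widetilde g(z):=g(z)-\sum_{z'\in\Q(\Lambda),\ z'\prec z}\widetilde g(z').
\]
Then \(g(p)=\sum_{z\in\Q(\Lambda),\,z\preceq p}\widetilde g(z)\) for every state \(p\).
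\end{lemma}

\begin{proof}
The identity holds on \(\Q(\Lambda)\) by definition. For arbitrary \(p\), let \(T=\spn(L(p)\cap\Lambda)\). Then \(p[T]\) belongs to \(\Q(\Lambda)\) and agrees with \(p\) on \(\Lambda\). If \(z\in\Q(\Lambda)\) and \(z\preceq p\), then \(R(z)\subseteq T\), and hence \(z\preceq p[T]\). The converse follows from \(p[T]\preceq p\). So both sides of the identity are unchanged when \(p\) is replaced by \(p[T]\).
\end{proof}

\subsection{The dynamic program}

We use the two-sided tables of~\cite{btv13}. Let \(A\) be a side, \(p\) a state on \(W_A\), and \(q\) a state on \(W_{\overline A}\). Define \(f_A(p,q)\) as the polynomial \(\sum_S\xi^{|S|}\), summed over the sets \(S\subseteq A\) with state \(p\) such that, for each \(v\in A\), the number
\[
 |N(v)\cap S|+q(N(v)\setminus A)
\]
lies in \(\sigma\) if \(v\in S\) and in \(\rho\) otherwise. Membership in \(\sigma\) and \(\rho\) is unaffected by truncation at \(d\). Hence, for any side \(A\), the generating polynomial of all \((\sigma,\rho)\)-sets is
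\begin{equation}\label{eq:root}
 \sum_{p,q}f_A(p,q)\,f_{\overline A}(q,p).
\end{equation}

An internal node partitions \(V(G)\) into three sides \(A,B,C\). For distinct \(X,Y\) among them, put
\[
 P_{XY}:=\spn\{N(v)\cap Y:v\in X\}\subseteq W_Y .
\]
The map \(y\mapsto y\cap Y\) sends \(W_{\overline X}\) onto \(P_{XY}\). Since row rank equals column rank, \(\dim P_{XY}=\dim P_{YX}\). States \(p_A,p_B,p_C\) on \(W_A,W_B,W_C\) induce a state
\[
 q_A(y):=\min\{d,\ p_B(y\cap B)+p_C(y\cap C)\}\qquad(y\in W_{\overline A}),
\]
and likewise \(q_B\) and \(q_C\). Consider the trilinear form
\begin{equation}\label{eq:form}
 \Phi:=\sum_{p_A,p_B,p_C}f_A(p_A,q_A)\,f_B(p_B,q_B)\,f_C(p_C,q_C).
\end{equation}
Splitting a set \(S\subseteq A\cup B\) into \(S\cap A\) and \(S\cap B\) shows that \(f_{\overline C}(p,q)\) is the coefficient of \(f_C(q,p)\) in \(\Phi\), where the entries of \(f_C\) are treated as indeterminates. The same holds for the other two sides. It remains to evaluate \(\Phi\) and its coefficients quickly.

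\subsection{The formula for one node}

Name the three sides so that
\[
 t:=\dim P_{AB}\ \ge\ \max\{\dim P_{AC},\dim P_{BC}\},\qquad\text{and put } e:=w-t .
\]
The \emph{trace} of \(p_A\) is the pair \(a=(\alpha,\alpha')\) of its restrictions to \(P_{BA}\) and \(P_{CA}\). The trace of \(p_B\) is the pair \(b=(\beta,\beta')\) of its restrictions to \(P_{AB}\) and \(P_{CB}\). The two traces determine \(q_C\), which we write as \(q_C(a,b)\). Put
\begin{align*}
 \Lambda_\beta&:=\{y\cap C: y\in W_{\overline A},\ \beta(y\cap B)<d\},\\
 \Lambda_\alpha&:=\{y\cap C: y\in W_{\overline B},\ \alpha(y\cap A)<d\}.
\end{align*}
If \(\beta(y\cap B)=d\), then \(q_A(y)=d\) regardless of \(p_C\). So \(q_A\) depends only on \(\beta\) and \(p_C|_{\Lambda_\beta}\). Likewise, \(q_B\) depends only on \(\alpha\) and \(p_C|_{\Lambda_\alpha}\).

We apply three linear transformations to the tables.
\begin{enumerate}[label=\textup{Step \arabic*.}]
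\item Let \(F_A(a,q)\) be the sum of \(f_A(p_A,q)\) over all \(p_A\) with trace \(a\). Define \(F_B(b,q)\) in the same way.
\item For each \(a\) and \(\beta\), apply Lemma~\ref{lem:expand} to the function \(p_C\mapsto F_A(a,q_A)\) with \(\Lambda=\Lambda_\beta\). Call the result \(\widetilde F_A(a,\beta,\cdot)\). Define \(\widetilde F_B(b,\alpha,\cdot)\) symmetrically.
\item Let \(\widehat f_C(z,q):=\sum_{p\succeq z}f_C(p,q)\).
\end{enumerate}
For states \(z_1,z_2\) on \(W_C\), let \(J(z_1,z_2)\) be the set of states \(z\) such that \(z_1\preceq z\), \(z_2\preceq z\), and \(R(z)=R(z_1)+R(z_2)\). A basis of \(R(z_1)+R(z_2)\) chosen from \(L(z_1)\cup L(z_2)\) is light for every such \(z\). By Lemma~\ref{lem:sparse}(i), \(J(z_1,z_2)\) can be listed in time \(\lesssim1\).

\begin{lemma}[Node formula]\label{lem:formula}
We have
\begin{equation}\label{eq:node}
 \Phi=\sum_{a,b}\ \sum_{\substack{z_1\in\Q(\Lambda_\beta)\\ z_2\in\Q(\Lambda_\alpha)}}\ \sum_{z\in J(z_1,z_2)}
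 \widetilde F_A(a,\beta,z_1)\,\widetilde F_B(b,\alpha,z_2)\,\widehat f_C\bigl(z,q_C(a,b)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Group the terms of \eqref{eq:form} by the traces \(a,b\), and expand \(F_A(a,q_A)\) and \(F_B(b,q_B)\) by Lemma~\ref{lem:expand}. The product \(\widetilde F_A(a,\beta,z_1)\widetilde F_B(b,\alpha,z_2)\) is then multiplied by the sum of \(f_C(p,q_C(a,b))\) over all \(p\) above both \(z_1\) and \(z_2\). Each such \(p\) lies above exactly one member of \(J(z_1,z_2)\), namely \(p[R(z_1)+R(z_2)]\). Conversely, every state above a member of \(J(z_1,z_2)\) lies above \(z_1\) and \(z_2\).
\end{proof}

\subsection{Counting the terms}

Up to the factor \(|J(z_1,z_2)|\lesssim1\), the number of terms in \eqref{eq:node} is the product of \(\sum_b|\Q(\Lambda_\beta)|\) and \(\sum_a|\Q(\Lambda_\alpha)|\). The next lemma bounds the first factor. The second is symmetric, because \(\dim P_{BA}=t\) as well.

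\begin{lemma}[Balance]\label{lem:count}
The sum of \(M(\Lambda_\beta)\) over all traces \(b=(\beta,\beta')\) is \(\lesssim2^{w^2}\).
\end{lemma}

\begin{proof}
It suffices to consider the traces with fixed values of
\[
 u:=t-\dim K(\beta),\qquad \ell:=\dim R(\beta),\qquad u':=\dim P_{CB}-\dim K(\beta'),
\]
and of \(j:=\dim T-\ell\), where \(T:=R(\beta)+R(\beta')\). Note that \(u,\ell\le t\) and \(j\le w-\ell\).

\emph{Choices for \(\beta\).}
There are at most \(4\cdot2^{u(t-u)}\) choices for \(K(\beta)\). A light basis of \(R(\beta)/K(\beta)\) consists of \(\ell-t+u\) cosets, each with at most \(2^u\) choices. By Lemma~\ref{lem:sparse}(i), there are \(\lesssim2^{\ell u}\) choices for \(\beta\).

\emph{Choices for \(\beta'\), given \(\beta\).}
Let \(p\) be a state on \(W_B\) with trace \((\beta,\beta')\). Call a tuple in \((P_{CB})^j\) \emph{good} for \(\beta'\) if its members are light for \(\beta'\) and form a basis of \(T\) modulo \(R(\beta)\). Such a tuple exists. Together with a light basis of \(R(\beta)\), it forms a light basis of \(T\). It therefore leaves \(\lesssim1\) possibilities for \(p[T]\). Since \(L(\beta')\subseteq T\), the restriction of \(p[T]\) to \(P_{CB}\) is \(\beta'\). Thus each tuple is good for \(\lesssim1\) states \(\beta'\).

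On the other hand, each \(\beta'\) has at least \(|K(\beta')|^j/4\) good tuples. To see this, take one and add independent uniform elements of \(K(\beta')\) to its members. They remain light. Let the image of \(K(\beta')\) in \(T/R(\beta)\) have dimension \(i\). In a basis of \(T/R(\beta)\) that extends a basis of this image, the matrix of the new tuple has \(j-i\) fixed independent rows and \(i\) uniform rows. It is invertible with probability \(\prod_{h=1}^{i}(1-2^{-h})>1/4\).

Double counting now gives \(\lesssim(|P_{CB}|/|K(\beta')|)^j=2^{ju'}\) choices for \(\beta'\). We have \(u'\le\dim P_{CB}\le t\). Moreover, \(K(p)\) contains \(K(\beta)\), so its codimension in \(W_B\) is at most \(w-(t-u)=u+e\). Since \(K(\beta')=K(p)\cap P_{CB}\), this gives \(u'\le u+e\). Hence there are \(\lesssim2^{(w-\ell)\min\{t,u+e\}}\) choices for \(\beta'\).

\emph{The value of \(M(\Lambda_\beta)\).}
The surjection \(W_{\overline A}\to P_{AB}\) has a kernel of dimension at most \(e\). By Lemma~\ref{lem:sparse}(ii),
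\[
 |\Lambda_\beta|\le2^e|L(\beta)|\le(w+1)^d\,2^{w-u}.
\]
The span of \(\Lambda_\beta\) lies in \(P_{AC}\). It also lies in a linear image of the preimage of \(R(\beta)\). Its dimension is therefore at most \(\min\{t,\ell+e\}\), and \(M(\Lambda_\beta)\lesssim2^{(w-u)\min\{t,\ell+e\}}\).

\emph{The total.}
Put \(x:=t-u\ge0\) and \(y:=t-\ell\ge0\). Then \(w-u=x+e\) and \(w-\ell=y+e\). Also,
\[
 \min\{t,u+e\}=u+\min\{x,e\},\qquad \min\{t,\ell+e\}=w-\max\{y,e\}.
\]
The three exponents therefore add up to
\[
 w^2+(y+e)\min\{x,e\}-(x+e)\max\{y,e\}.
\]
This is at most \(w^2\), because \(y+e\le2\max\{y,e\}\) and \(2\min\{x,e\}\le x+e\).
\end{proof}

\subsection{Threshold one}

If \(d=1\), a state is determined by the subspace \(K(p)=L(p)=R(p)\), and \(\preceq\) is inclusion. The set \(\Lambda_\beta\) is then a subspace of dimension at most \(\min\{t,w-u\}\), where again \(u=t-\dim K(\beta)\). The family \(\Q(\Lambda_\beta)\) corresponds to its subspaces.

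\begin{lemma}[Balance for threshold one]\label{lem:countone}
If \(d=1\), then \(\sum_b|\Q(\Lambda_\beta)|\lesssim2^{w^2/3}\).
\end{lemma}

\begin{proof}
Fix \(u\). There are \(\lesssim2^{u(t-u)}\) choices for \(K(\beta)\). This subspace determines
\[
 K_0:=K(\beta)\cap P_{CB}=K(\beta')\cap P_{AB}.
\]
The quotient \(P_{CB}/K_0\) embeds in \(W_B/K(\beta)\), so it has dimension at most \(u+e\). Its subspace \(K(\beta')/K_0\) embeds in \(W_B/P_{AB}\), so it has dimension at most \(e\). The exponent of the sum is thus at most
\[
 u(t-u)+\max_{0\le i\le e}i(u+e-i)+\tfrac14\min\{t,w-u\}^2 .
\]
If \(u\ge e\), this is \(u(w-u)+(w-u)^2/4\le w^2/3\).

If \(u<e\), it is at most \(g(u):=u(t-u)+(u+e)^2/4+t^2/4\). The derivative \(t+e/2-3u/2\) is nonnegative for \(u\le\min\{t,e\}\). If \(e\le t\), then \(g(u)\le g(e)=e(w-e)+(w-e)^2/4\le w^2/3\). If \(t<e\), then \(g(u)\le g(t)=(w^2+t^2)/4\le5w^2/16\).
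\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Lemma~\ref{lem:sparse}(iii), each table has \(\lesssim2^{2w^2}\) entries, and Steps~1 and~3 take time \(\lesssim2^{2w^2}\). Step~1 also lists the traces. Computing \(\widetilde F_A\) takes time \(\lesssim\sum_a\sum_\beta M(\Lambda_\beta)\). There are \(\lesssim2^{w^2}\) traces \(a\), so this is \(\lesssim2^{2w^2}\) by Lemma~\ref{lem:count}. The same holds for \(\widetilde F_B\). Lemma~\ref{lem:count} and its symmetric version show that \eqref{eq:node} has \(\lesssim2^{2w^2}\) terms, which can be listed within this bound.

For \(d=1\), we list subspaces instead. Step~1 takes time \(\lesssim2^{w^2/2}\), and Step~3 takes time \(\lesssim2^{w^2/3+w^2/4}\). Step~2 takes time
\[
 \lesssim2^{w^2/4}\max_u2^{u(w-u)+(w-u)^2/3}\le2^{5w^2/8}.
\]
By Lemma~\ref{lem:countone}, \eqref{eq:node} has \(\lesssim2^{2w^2/3}\) terms, which dominates the other bounds.

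In both cases, \eqref{eq:node} has the form \(\sum_\omega(E_Af_A)_\omega(E_Bf_B)_\omega(E_Cf_C)_\omega\). Here each \(E_X\) is a linear map, computed by a sequence of instructions \(r\leftarrow r\pm s\) on the input entries and on cells initialized to zero. The coefficients of the entries of \(f_X\) are obtained by applying \(E_X^{\mathsf T}\) to the entrywise product of the other two vectors. The transposed map is computed by the reversed sequence, with each instruction replaced by \(s\leftarrow s\pm r\). Hence the table of \(\overline X\) can be computed from the tables of the other two sides within the stated bound, whichever of \(A,B,C\) is \(X\).

Tables of single vertices are computed from the definition. We process the decomposition from the leaves toward an arbitrary edge and apply \eqref{eq:root} there. The coefficients of all tables lie between \(0\) and \(2^n\), and their degrees are at most \(n\). We may therefore work modulo \(2^{n+1}\) and \(\xi^{n+1}\), so each ring operation takes polynomial time.
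\end{proof}

\section{The algorithm on vertex orders}\label{sec:orders}

\begin{theorem}[Vertex orders]\label{thm:order}
Let \(\sigma,\rho\) be finite or cofinite, with threshold \(d\). Given a vertex order of width \(w\), the \((\sigma,\rho)\)-sets of each size can be counted in time \(2^{cw^2+O(w\log w)}n^{O(1)}\). One may take \(c=2\) in general, \(c=1\) if \(\sigma\) is finite, \(c=1/2\) if \(d=1\), and \(c=1/3\) if \(d=1\) and \(\sigma=\{0\}\).
\end{theorem}

\begin{proof}
Let the order be \(v_1,\dots,v_n\), and put \(A_i=\{v_1,\dots,v_i\}\). For \(S\subseteq V(G)\), let \(p_i\) and \(q_i\) be the states of \(S\cap A_i\) and \(S\setminus A_i\) on \(W_{A_i}\) and \(W_{\overline{A_i}}\). The pair \((p_{i-1},q_i)\) and the choice whether \(v_i\in S\) together determine \(p_i\), \(q_{i-1}\), and whether \(v_i\) satisfies its constraint. For each such pair and choice that satisfy the constraint, draw an arc from \((i-1,p_{i-1},q_{i-1})\) to \((i,p_i,q_i)\).

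Layers \(0\) and \(n\) each have one node. Along any path between them, the \(p_i\) are the true states of the chosen set by forward induction, and the \(q_i\) by backward induction. These paths therefore correspond bijectively to \((\sigma,\rho)\)-sets. It suffices to generate, for each \(i\), a family of pairs \((p_{i-1},q_i)\) containing all those that occur in solutions. Taking all pairs gives \(c=2\), and gives \(c=1/2\) when \(d=1\).

Suppose that \(\sigma\) is finite and \(S\) is a solution. Choose \(I\subseteq S\cap A_{i-1}\) whose rows \(N(v)\setminus A_{i-1}\) form a basis of the span of the rows of \(S\cap A_{i-1}\), and put \(s=|I|\). Then \(K(p_{i-1})\) consists of the codewords that vanish on \(I\). Every light codeword lies in one of at most \((w+1)^d\) cosets of it, which are specified by patterns on \(I\). By Lemma~\ref{lem:sparse}(i), the rows of \(I\) leave \(\lesssim1\) candidates for \(p_{i-1}\), and these can be listed. In the same way, \(q_i\) has \(\lesssim1\) candidates given the rows \(N(v)\cap A_i\) of a set \(I'\subseteq S\setminus A_i\) of at most \(w\) vertices.

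There are at most \(2^{sw}\) choices for the rows of \(I\). The restriction map \(W_{A_i}\to\F^I\) has rank at least \(s-1\), because deleting the column of \(v_i\) lowers the rank of these rows by at most one. Each vertex of \(I'\) has fewer than \(d\) neighbors in \(I\). Its row therefore has at most \((w+1)^d2^{w-s+1}\) possible values. The total is \(\lesssim2^{sw+w(w-s)}=2^{w^2}\).

If also \(d=1\), then \(\sigma=\{0\}\), and the two states are determined by the spans of the rows of \(I\) and \(I'\). The first span has \(\lesssim2^{s(w-s)}\) choices. The second lies in the kernel of the restriction map, so it has \(\lesssim2^{(w-s)^2/4}\) choices. Finally, \(s(w-s)+(w-s)^2/4\le w^2/3\).
\end{proof}

\section{The lower bounds}\label{sec:lower}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let \(\sigma\) be nonempty, and let \(\rho\) be cofinite with \(0\notin\rho\). Define \(c\) by
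\[
\begin{array}{c|cc}
 &\sigma\text{ cofinite}&\sigma\text{ not cofinite}\\\hline
 \rho\ne\N_{\ge1}&2&1\\
 \rho=\N_{\ge1}&1/2&1/3
\end{array}
\]
Under Formula-SETH, there is no \(\varepsilon>0\) for which \((\sigma,\rho)\)-Set can be solved in time \(2^{(c-\varepsilon)w^2}n^{O(1)}\), where \(w\) is the width of a supplied vertex order. The same holds for a supplied rank-decomposition.
\end{theorem}

\subsection{Selection systems}

We first remove \(\sigma\) and \(\rho\) from the problem. A \emph{selection system} is a graph \(H\) with two kinds of vertices. The \emph{candidates} are partitioned into nonempty independent sets called \emph{groups}. Each \emph{checker} has a \emph{demand} in \(\{1,2\}\). A \emph{selection} consists of one candidate from each group. It is \emph{valid} if every checker has at least as many selected neighbors as its demand. An order of \(V(H)\) is \emph{grouped} if each group is an interval.

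\begin{lemma}[Transfer]\label{lem:transfer}
Let \(H\) be a selection system with a grouped order of width \(w\). If \(\rho=\N_{\ge1}\), assume that all demands are \(1\). In polynomial time one can construct a graph \(G\), an integer \(\ell\), and an order of \(G\) of width \(w+O(1)\) such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if \(G\) has a \((\sigma,\rho)\)-set of size at most \(\ell\), then \(H\) has a valid selection;
\item if \(H\) has a valid selection, and either \(\sigma\) is cofinite or the selection is independent in \(H\), then \(G\) has a \((\sigma,\rho)\)-set of size \(\ell\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\theta\) be the largest nonnegative integer outside \(\rho\), and let \(r=\min\rho\). Then \(1\le r\le\theta+1\). Fix \(s\in\sigma\), with \(\N_{\ge s}\subseteq\sigma\) if \(\sigma\) is cofinite. A \emph{bundle} is a disjoint union of \(\theta+1\) cliques of size \(s+1\), whose \(b:=(\theta+1)(s+1)\) vertices occupy positions \(1,\dots,b\). If \(H\) has \(g\) groups, put \(\ell=b(g+1)\). Construct \(G\) from \(H\) as follows.
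\begin{itemize}
\item Extend each candidate to a bundle in which it has position \(1\). Completely join any two bundles of the same group.
\item Add one more bundle \(U\). For each \(r\)-subset of \(U\), add \(\ell+1\) \emph{guards} with exactly that neighborhood.
\item For each group and each position, add \(\ell+1\) guards. Join them to the vertices in that position in the bundles of the group, and to \(r-1\) fixed vertices of \(U\).
\item Join each checker to \(\theta\) fixed vertices of \(U\). If its demand is \(2\), first give it a nonadjacent twin, and join the twin to only \(\theta-1\) vertices of \(U\). Here \(\theta\ge1\), since \(\rho\ne\N_{\ge1}\).
\end{itemize}

(i) Let \(S\) be a solution with \(|S|\le\ell\). Each family of \(\ell+1\) guards has a member outside \(S\), and this member has at least \(r\) neighbors in \(S\). Hence \(U\subseteq S\), and \(S\) contains a vertex in every position of every group. This uses the whole budget. So the vertices of \(S\) in position \(1\) of the groups form a selection, and no checker or twin lies in \(S\). If a checker has \(j\) selected neighbors in \(H\), then \(\theta+j\in\rho\), which gives \(j\ne0\). If its demand is \(2\), then also \(\theta-1+j\in\rho\), which gives \(j\ne1\).

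(ii) Let \(S\) consist of \(U\) and the bundles of the selected candidates. A vertex of \(S\) has \(s\) neighbors in its own bundle. It has further neighbors in \(S\) only if the selection is not independent, and then \(\N_{\ge s}\subseteq\sigma\). An unselected bundle vertex has at least \(b>\theta\) neighbors in \(S\). A guard has exactly \(r\). A checker or twin has more than \(\theta\). All these numbers are allowed.

For the order, start with \(U\) and the guards of its \(r\)-subsets. Then follow the order of \(H\), listing each bundle consecutively, each twin next to its checker, and the guards of each group just before that group. Consider a prefix cut. The edges inherited from \(H\) contribute rank at most \(w+1\), since at most one pair of twins is separated. The edges at \(U\) contribute at most \(b\). All other crossing edges lie within one group and its guards. They give at most \(2b+1\) distinct nonzero rows: \(b\) for the guards, \(b\) for the split bundle, and one for the earlier bundles.
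\end{proof}

\subsection{Two registers}

A \emph{register} of dimension \(D\) is a family of groups whose candidates have labels in \(\F^D\). Given a selection, the \emph{weight} of \(y\in\F^D\) is the number of selected candidates whose label \(x\) has \(\langle x,y\rangle=1\). A \emph{probe} is a pair \((y,\delta)\) with demand \(\delta\in\{1,2\}\). It is \emph{passed} if \(y\) has weight at least \(\delta\). A \emph{test} is a set of probes, and it is passed if all its probes are.

A register has a \emph{format test} \(\Pi_0\). For each \emph{stored bit} \(\eta\), it has two tests \(\Pi(\eta,0)\) and \(\Pi(\eta,1)\). A selection \emph{represents} an assignment to the stored bits if it passes \(\Pi_0\), passes \(\Pi(\eta,\nu)\) whenever \(\eta\) is assigned \(\nu\), and gives weight at least \(\delta-1\) to every probe \((y,\delta)\) of every test. The register is \emph{sound} if the following holds: a selection that passes \(\Pi_0\) and at least one test of each bit passes exactly one test of each bit.

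The first register consists of the choice groups and standard-basis checkers of~\cite{lm}, applied to a single layer.

\begin{lemma}[Span register]\label{lem:span}
There is a sound register of dimension \(k_1+k_2\), with all demands equal to \(1\), that stores a \(k_1\times k_2\) matrix. Every matrix \(X\) is represented by a selection whose labels are the rows of \((I\mid X)\).
\end{lemma}

\begin{proof}
Write \(\mathbf e_i\) for the unit vectors. For \(i\in[k_1]\), group \(i\) has the labels \((\mathbf e_i,x)\) with \(x\in\F^{k_2}\). A selection is thus a matrix \(X\). The vector \((y,\mathbf e_j)\) has weight zero exactly when \(y\) is column \(j\) of \(X\). Let \(\Pi_0\) be empty. Let the test for value \(\nu\) of entry \((i,j)\) consist of the probes \(((y,\mathbf e_j),1)\) with \(y_i\ne\nu\). It is passed exactly when \(X_{ij}=\nu\).
\end{proof}

The span register uses \(k_1\) dimensions just to name its rows. The next one needs only a logarithmic number of dimensions for names.

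\begin{lemma}[Basis register]\label{lem:basis}
There is a sound register of dimension \(D=k+\lceil\log_2k\rceil\) that stores a \(k\times k\) matrix, and in which every invertible matrix is represented. Moreover, any values of the off-diagonal entries can be completed to an invertible matrix.
\end{lemma}

\begin{proof}
Put \(\kappa=D-k\), and fix distinct \(\iota_1,\dots,\iota_k\in\F^\kappa\). Define the disjoint classes
\[
 Y_0:=\{(\mathbf e_h,0):h\in[\kappa]\},\qquad
 Y_i:=\{(\iota_i,y):y\in\F^k\setminus\{0\}\}\quad(i\in[k]).
\]
There are \(D\) groups, each with one candidate for every label in \(\F^D\). The format test has a probe of demand \(1\) for every nonzero vector. It also has a probe of demand \(2\) for every nonzero vector outside \(Y_0\cup\dots\cup Y_k\). The test for value \(\nu\) of entry \((i,j)\) has a probe of demand \(2\) for every \((\iota_i,y)\in Y_i\) with \(y_j\ne\nu\).

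Suppose that a selection passes \(\Pi_0\) and at least one test of each entry. No nonzero vector has weight zero, so the selected labels form a basis. Exactly \(D\) vectors therefore have weight one, namely those of the dual basis. By the format test, they all lie in \(Y_0\cup\dots\cup Y_k\). For \(i\ge1\), the passed tests of row \(i\) prescribe every coordinate of a weight-one vector in \(Y_i\), so \(Y_i\) contains at most one. Since \(|Y_0|=\kappa\) and \(D=\kappa+k\), every \(Y_i\) with \(i\ge1\) contains exactly one. This vector violates one of the two tests of each entry in row \(i\). The register is thus sound.

Now let \(X\) be invertible, with rows \(x_1,\dots,x_k\). The vectors \((\iota_i,x_i)\) together with \(Y_0\) form a basis of \(\F^D\). Select its dual basis, one vector from each group. The weight of a vector is then the number of terms in its expansion in the first basis. It is one on that basis and at least two on all other nonzero vectors. This selection represents \(X\).

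For the last claim, choose the diagonal entries in order so that every leading principal minor equals \(1\). This is possible because each minor is an affine function of its last diagonal entry, with the previous minor as its slope.
\end{proof}

\subsection{Construction}

Let \(\varphi\) be a formula with \(N\) variables and size \(m\). We use a \emph{left} register and, except when \(c=1\), a \emph{right} register of the same dimension \(D\). Some stored bits are designated as \emph{data bits}.
\begin{itemize}
\item For \(c=2\), use two basis registers. The \(2(k^2-k)\) off-diagonal entries are the data bits, and \(D=k+\lceil\log_2k\rceil\).
\item For \(c=1\), use one basis register, with \(k^2-k\) data bits and the same \(D\).
\item For \(c=1/2\), use two span registers with \(k_1=k_2=k\). All \(2k^2\) entries are data bits, and \(D=2k\).
\item For \(c=1/3\), use two span registers with \(k_1=k\) and \(k_2=2k\), so \(D=3k\). Permute the coordinates of the right register so that the selected labels are the rows of \((I\mid X_1\mid X_2)\) on the left and of \((X_4\mid I\mid X_3)\) on the right. The \(3k^2\) entries of \(X_1,X_2,X_3\) are the data bits.
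\end{itemize}
Take the least \(k\) that provides at least \(N\) data bits, and identify the variables of \(\varphi\) with distinct data bits. In every case,
\begin{equation}\label{eq:capacity}
 cD^2=(1+o(1))N .
\end{equation}
Convert \(\varphi\) into a program by Lemma~\ref{lem:barrington}. Append steps that apply the identity permutation, so that every stored bit is read at least once. Let \(\eta_j\) be the bit read at step \(j\). Besides the groups of the registers, the system \(H_\varphi\) has the following vertices.

\paragraph{Step groups.}
For each step \(j\), the group \(\Gamma_j\) has a candidate \((h,\nu)\) for each \(h\in[5]\) and \(\nu\in\{0,1\}\). It stands for entering the step at \(h\) and reading the value \(\nu\). In the first group keep only the candidates with \(h=1\). In the last group keep only those that lead to \(2\).

\paragraph{Transition checkers.}
For each pair in \(\Gamma_j\times\Gamma_{j+1}\) whose first member does not lead to the entry point of the second, add a checker of demand \(1\). Join it to all other candidates of \(\Gamma_j\cup\Gamma_{j+1}\). It fails exactly when both members of the pair are selected.

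\paragraph{Probe checkers.}
For each probe \((y,\delta)\) in the format test of a register, add a checker with label \(y\) and demand \(\delta\). Add such a checker also for each step \(j\), each value \(\nu\), and each probe \((y,\delta)\in\Pi(\eta_j,\nu)\). Join the latter to the candidates of \(\Gamma_j\) that read \(1-\nu\). A probe checker is \emph{left} or \emph{right} according to the register of its probe.

\paragraph{Order and label edges.}
List the groups of the left register first, then the format checkers, then one block per step, and finally the groups of the right register. Block \(j\) consists of \(\Gamma_j\), its probe checkers, and the transition checkers between steps \(j\) and \(j+1\). This order is grouped.

Call the left register candidates and the right probe checkers \emph{forward} vertices. Call the right register candidates and the left probe checkers \emph{backward} vertices. Join a forward vertex \(u\) to a backward vertex \(v\) if \(u\) precedes \(v\) and their labels have inner product \(1\).

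These \emph{label edges} may join two checkers, and they may join a left candidate to a right candidate. Such edges do not affect validity. Among register candidates, a probe checker with label \(y\) is adjacent precisely to those of its own register whose label \(x\) has \(\langle x,y\rangle=1\).

\subsection{Correctness and width}

\begin{lemma}[Correctness]\label{lem:correct}
The system \(H_\varphi\) has a valid selection if and only if \(\varphi\) is satisfiable. If \(\varphi\) is satisfiable and \(c\in\{1,1/3\}\), some valid selection is independent.
\end{lemma}

\begin{proof}
Consider a valid selection. By the transition checkers, the selected step candidates form a walk from \(1\) to \(2\). Let \(\nu_j\) be the value read at step \(j\). The checkers of step \(j\) for \(\Pi(\eta_j,\nu_j)\) have no selected neighbor in \(\Gamma_j\), so the relevant register passes this test. The format tests are passed as well, and every stored bit is read. By soundness, each bit has exactly one passed test. Hence all steps that read the same bit read the same value. The program accepts the resulting assignment, and \(\varphi\) is satisfiable.

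Conversely, take a satisfying assignment and give the unused data bits arbitrary values. In a basis register, choose the diagonal so that the matrix is invertible. For \(c=1/3\), set
\[
 X_4^{\mathsf T}=X_1+X_2X_3^{\mathsf T},
\]
so that \((I\mid X_1\mid X_2)(X_4\mid I\mid X_3)^{\mathsf T}=0\). In each register, take the representing selection given by Lemma~\ref{lem:span} or~\ref{lem:basis}. In the step groups, select the run of the program. The transition checkers, the format checkers, and the probe checkers for the values actually read are all satisfied. Any other probe checker, of demand \(\delta\), has at least \(\delta-1\) selected neighbors in its register and one in its step group.

Candidates can be adjacent only if they lie in different registers. For \(c=1\), there is just one register. For \(c=1/3\), the selected left and right labels are orthogonal.
\end{proof}

\begin{lemma}[Width]\label{lem:width}
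The order of \(H_\varphi\) has width at most \(D+20\).
\end{lemma}

\begin{proof}
Fix a prefix cut. The crossing label edges join forward vertices in the prefix to backward vertices outside it, and they are given by inner products in \(\F^D\). They contribute rank at most \(D\). Every other edge joins a candidate of some \(\Gamma_j\) to a checker in block \(j-1\) or \(j\). All such crossing edges are incident with two consecutive step groups, which have at most \(20\) vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The system \(H_\varphi\) can be built in time \(2^{O(k)}(N+m)^{O(1)}\), where \(k=O(\sqrt N)\). If \(\rho=\N_{\ge1}\), it uses only span registers, so all demands are \(1\). Lemmas~\ref{lem:transfer}, \ref{lem:correct}, and~\ref{lem:width} give an equivalent instance of \((\sigma,\rho)\)-Set with \(2^{O(\sqrt N)}m^{O(1)}\) vertices and an order of width \(D+O(1)\). We may assume \(\varepsilon<c\). By \eqref{eq:capacity}, an algorithm with the stated running time decides \(\varphi\) in time
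\[
 2^{(c-\varepsilon)(D+O(1))^2+O(\sqrt N)}\,m^{O(1)}=2^{(1-\varepsilon/c+o(1))N}m^{O(1)},
\]
contrary to Formula-SETH. For rank-decompositions, use the caterpillar of the order.
\end{proof}

Theorems~\ref{thm:tree}, \ref{thm:order}, and~\ref{thm:lower} together prove Theorem~\ref{thm:main} and every entry of Table~\ref{tab:results}.

\section{Conclusion and future directions}\label{sec:conclusion}

Every finite/cofinite \((\sigma,\rho)\)-set problem can be solved with exponent \((2+o(1))w^2\). Under Formula-SETH this is optimal for all cofinite pairs in which \(\rho\) omits \(0\) and some positive integer. For these problems, rank-decompositions and vertex orders of equal width are equally hard, and the threshold affects only lower-order terms.

\subsection{Dominating Set on rank-decompositions}

We have not determined the constant for Dominating Set on rank-decompositions; it lies between \(1/2\) and \(2/3\). Our lower bound already matches the size of the tables, so the gap concerns only the form \eqref{eq:form}. When the three sides are pairwise joined by the same nondegenerate symmetric form, \eqref{eq:form} contains a sum over all decompositions of \(\F^w\) into three subspaces of dimension \(w/3\). This sum has about \(2^{2w^2/3}\) terms but involves only about \(2^{4w^2/9}\) table entries. Evaluating it in time \(2^{(1/2+o(1))w^2}\) is the natural next problem. The second and fourth rows of Table~\ref{tab:results} raise similar questions.

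\subsection{The remaining pairs}

For \(\rho=\N_{\ge1}\) and threshold \(d\ge2\), our bounds do not match even on vertex orders. Only selected vertices can then distinguish one selected neighbor from two, and such vertices disturb the register that faces the other way. Theorem~\ref{thm:tree} also applies when \(\rho\) is finite or \(0\in\rho\), but we make no claim of optimality there.

\begin{thebibliography}{99}\small

\bibitem{ahww} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends: or: a polylog shaved is a lower bound made. In \emph{STOC}, 2016.

\bibitem{barrington} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in \(\mathrm{NC}^1\). \emph{J. Comput. Syst. Sci.} 38, 1989.

\bibitem{bkn} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds for problems parameterized by rank-width. In \emph{STACS}, 2023. arXiv:2210.02117.

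\bibitem{bhkk} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. Fourier meets M\"obius: fast subset convolution. In \emph{STOC}, 2007.

\bibitem{blrv} H.~L. Bodlaender, E.~J. van Leeuwen, J.~M.~M. van Rooij, and M.~Vatshelle. Faster algorithms on branch and clique decompositions. In \emph{MFCS}, 2010.

\bibitem{btv10} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. \(H\)-join decomposable graphs and algorithms with runtime single exponential in rankwidth. \emph{Discrete Appl. Math.} 158, 2010.

\bibitem{btv13} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theor. Comput. Sci.} 511, 2013.

\bibitem{focke} J.~Focke, D.~Marx, F.~Mc~Inerney, D.~Neuen, G.~S. Sankar, P.~Schepper, and P.~Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. In \emph{SODA}, 2023.

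\bibitem{klp} I.~Katsikarelis, M.~Lampis, and V.~Th. Paschos. Structural parameters, tight bounds, and approximation for \((k,r)\)-center. \emph{Discrete Appl. Math.} 264, 2019.

\bibitem{after} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{lm} C.~Liu and B.~Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.

\bibitem{lms} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.

\bibitem{molter} H.~Molter. Running-time lower bounds under \(\mathrm{FPT}\ne\mathrm W[1]\). arXiv:2611.26080, 2026.

\bibitem{os} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem{pw} S.~A. Perles and O.~Weinstein. A fast algorithm for subspace convolution. arXiv:2611.13134, 2026.

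\bibitem{vbr} J.~M.~M. van Rooij, H.~L. Bodlaender, and P.~Rossmanith. Dynamic programming on tree decompositions using generalised fast subset convolution. In \emph{ESA}, 2009.

\bibitem{spira} P.~M. Spira. On time-hardware complexity tradeoffs for Boolean functions. In \emph{Proc. 4th Hawaii Symposium on System Sciences}, 1971.

\bibitem{telle} J.~A. Telle. Complexity of domination-type problems in graphs. \emph{Nordic J. Comput.} 1, 1994.

\end{thebibliography}

\end{document}
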